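\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}

\title{A Short Proof of Sibony's Theorem on Levi Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $U$ be a smoothly bounded pseudoconvex domain, relatively compact in a complex manifold. Sibony proved that if $\partial U$ carries no Levi current, then $U$ is a modification of a Stein space and has a bounded exhaustion of Diederich--Forn{\ae}ss type. We obtain this theorem by adding two inequalities. One is the Hahn--Banach theorem on the unit sphere bundle, the other comes from the vanishing of a Lipschitz function on a submanifold. No strictly psh function near $\partial U$ has to be constructed.
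\end{abstract}

\noindent
{\bf Classification AMS 2020:} Primary: 32U10, 32T35; Secondary: 32E40, 32U40

\section{Introduction}\label{S:intro}

Let $(M,\omega)$ be a Hermitian manifold and let $U\Subset M$ be a domain with nonempty smooth boundary. We fix a defining function $r$. Thus $r$ is smooth in a neighborhood of $\overline U$, where $U=\{r<0\}$, and $dr\neq0$ on $\partial U$. For a real function $f$ and a $(1,0)$-vector $t$ at a point $z$, we write in local coordinates
$$
\partial f(t):=\sum_j \frac{\partial f}{\partial z_j}(z)\,t_j,
\qquad
\Lc f(t):=\sum_{j,k}\frac{\partial^2 f}{\partial z_j\partial\bar z_k}(z)\,t_j\bar t_k .
$$
The domain is {\it pseudoconvex} if
\begin{equation}\label{e:psc}
\Lc r(t)\geq0\qquad\text{whenever}\quad z\in\partial U\quad\text{and}\quad\partial r(t)=0 .
\end{equation}

Pseudoconvexity alone does not produce holomorphic functions on $U$. A sufficient condition is given by Grauert's solution of the Levi problem, which we use in the following classical form.

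\begin{theorem}\label{T:Grauert}
{\rm (Grauert \cite{G1,G2}, Narasimhan \cite{N})} Let $X$ be a connected non-compact complex manifold with a smooth exhaustion function which is strictly psh outside a compact set. Then $X$ is a modification of a Stein space. More precisely, there are a Stein space $Y$, a finite set $F\subset Y$ and a proper holomorphic surjection $\pi:X\to Y$ which maps $X\setminus\pi^{-1}(F)$ biholomorphically onto $Y\setminus F$.
\end{theorem}

For pseudoconvex domains in a Stein manifold, Diederich and Forn{\ae}ss \cite{DF} found bounded strictly psh exhaustions of the form $-(-re^{-v})^\eta$. Range \cite{R} gave an elementary proof for $\mathcal C^3$ boundaries. His method applies as soon as there is a strictly psh function near $\partial U$, see \cite[Section 4]{DS}.

Sibony \cite{S} replaced that assumption by a condition on currents. A {\it Levi current} on $\partial U$ is a positive current $T$ of bidimension $(1,1)$ on $M$, supported on $\partial U$, such that
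\begin{equation}\label{e:Levi}
i\ddbar T=0,\qquad T\wedge\partial r=0,\qquad T\wedge\ddbar r=0,\qquad\langle T,\omega\rangle=1 .
\end{equation}
The purpose of this note is to give a simpler proof of his main result.

\begin{theorem}\label{T:main}
{\rm (Sibony \cite[Theorem 1.3]{S})} Suppose that $U$ is pseudoconvex and that $\partial U$ carries no Levi current. Then there are a smooth function $v$ on $M$, a compact set $K\subset U$ and a number $\eta>0$ such that $\hat\rho:=-(-re^{-v})^\eta$ satisfies
$$
i\ddbar\hat\rho\geq\eta\,|\hat\rho|\,\omega\qquad\text{on}\quad U\setminus K .
$$
Moreover, $U$ is a modification of a Stein space.
\end{theorem}

The statement in \cite{S} reads ``Stein manifold''. This has to be understood as ``Stein space'', as in Remark 2.3 of that paper, see Example \ref{E:space} below.

The original proof has three stages. Pseudoconvexity is first used to show that every positive $\ddbar$-closed current of bidimension $(1,1)$ and mass one on $\partial U$ is a Levi current. Duality in the space of currents then gives a strictly psh function near $\partial U$. Finally, pseudoconvexity is used again in the computation of Diederich--Forn{\ae}ss and Range, where the size of the weight and the exponent are adjusted against each other. It is known from the work of Liu \cite{L} and Adachi--Yum \cite{AY} that, for the last stage, a condition along the null directions of the Levi form is enough, see also \cite[Proposition 2.4]{ALS}. That criterion rests on the formula for the Diederich--Forn{\ae}ss index in terms of D'Angelo forms.

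We need neither the first stage, nor the strictly psh function, nor the index formula. Instead we consider the function
\begin{equation}\label{e:delta}
\delta(t):=|\Lc r(t)|+|\partial r(t)| ,
\end{equation}
whose zeros over $\partial U$ are the Levi null vectors. The absence of Levi currents gives directly a function $v$ and a constant $A$ such that $\Lc v+A\delta>0$ on the unit vectors over $\partial U$. On the other hand, pseudoconvexity shows that the Levi form of $-\log(-r)$ dominates $\delta/|r|$, up to an additive constant. Since $1/|r|$ exceeds $A$ near the boundary, the two inequalities can be added. Each hypothesis is used once, and the two are used independently.

The tools themselves are classical. Producing positive currents by the Hahn--Banach theorem goes back to Sullivan \cite{Su} and Harvey--Lawson \cite{HL}, and it is also the tool of \cite{S}. Inequality \eqref{e:Lip} below refines the bound $\Lc r\geq-C(|r|+|\partial r|)$, which underlies Range's method and appears as (2.1) in \cite{S}. The form of $\hat\rho$ is that of \cite{DF}; for the passage from a logarithm to a small power see also \cite{OS,HS}. What seems to be new is the use of $\delta$, with its multiplier $A$, to link the two hypotheses.

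In Section \ref{S:duality} we treat the duality. In Section \ref{S:exhaustion} we prove the second inequality and the theorem. As in \cite{S}, Theorem \ref{T:Grauert} serves only to deduce the last assertion of Theorem \ref{T:main}. Apart from it, we quote only the Hahn--Banach and Riesz representation theorems.

\section{Levi currents and duality}\label{S:duality}

For a $(1,1)$-form $\theta=i\sum\theta_{jk}\,dz_j\wedge d\bar z_k$, put $\theta[t]:=\sum\theta_{jk}t_j\bar t_k$. So $(i\ddbar f)[t]=\Lc f(t)$. Let $S$ be the set of $(1,0)$-vectors $t$ with $\omega[t]=1$ and base point in $\overline U$, and let $S_0\subset S$ consist of those with base point in $\partial U$. Both sets are compact.

We regard $f$, $\partial f$ and $\Lc f$ as functions of $t$, the first one through the base point. In particular, $|\partial f|$ always denotes the function $t\mapsto|\partial f(t)|$.

The following proposition does not require pseudoconvexity.

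\begin{proposition}\label{P:duality}
Suppose that $\partial U$ carries no Levi current. Then for every $B>0$ there are a smooth real function $v$ on $M$ and a compact set $K\subset U$ such that
\begin{equation}\label{e:first}
\Lc v+\frac{\delta}{|r|}\geq B\qquad\text{on the unit vectors over}\quad U\setminus K .
\end{equation}
\end{proposition}

\begin{proof}
The functions $\Lc v+A\delta$, with $v\in\mathcal C^\infty(M,\R)$ and $A\in\R$, form a linear subspace of $\mathcal C(S_0,\R)$. Suppose that it misses the open convex cone of strictly positive functions. By the Hahn--Banach and Riesz theorems, it is then annihilated by a probability measure $\mu$ on $S_0$. Define
$$
\langle T,\theta\rangle:=\int_{S_0}\theta[t]\,d\mu(t).
$$
This is a positive current of bidimension $(1,1)$ supported on $\partial U$, and $\langle T,\omega\rangle=1$. Since $\int\Lc v\,d\mu=0$ for all $v$, we have $i\ddbar T=0$. Since $\int\delta\,d\mu=0$, the functions $\partial r$ and $\Lc r$ vanish $\mu$-almost everywhere, so $T\wedge\partial r=0$ and $T\wedge\ddbar r=0$. Thus $T$ is a Levi current, which is excluded.

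Hence $\Lc v+A\delta>0$ on $S_0$ for some $v$ and $A$. Multiplying both by a large constant, we get $\Lc v+A\delta>B$ on $S_0$. The set of $t\in S$ where $\Lc v+A\delta\leq B$ or $A|r|\geq1$ is then compact and disjoint from $S_0$. Let $K\subset U$ be its projection. Over $U\setminus K$ we have $\Lc v+\delta/|r|\geq\Lc v+A\delta>B$.
\end{proof}

\section{A bounded exhaustion function}\label{S:exhaustion}

The second inequality does not involve currents.

\begin{proposition}\label{P:psc}
Suppose that $U$ is pseudoconvex. Then there is a constant $C_0>0$ such that
\begin{equation}\label{e:second}
\frac{\Lc r}{|r|}+\frac{|\partial r|^2}{2r^2}\geq\frac{\delta}{|r|}-C_0
\qquad\text{on the unit vectors over}\quad U .
\end{equation}
\end{proposition}

\begin{proof}
Let $H$ be the set of all $(1,0)$-vectors over $\partial U$ with $\partial r(t)=0$. The function $G:=\delta-\Lc r$ is locally Lipschitz on the total space of the $(1,0)$-tangent bundle, and by \eqref{e:psc} it vanishes on $H$. We claim that, for some $C>0$,
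\begin{equation}\label{e:Lip}
\delta-\Lc r\leq C\big(|r|+|\partial r|\big)\qquad\text{on}\quad S .
\end{equation}
As $S$ is compact, it suffices to prove this near each $t_0\in S$. If $t_0\notin H$, it is clear, because $|r|+|\partial r|>0$ at $t_0$. If $t_0\in H$, the map $x:=(r,\partial r)$, with values in $\R\times\C$, is a submersion at $t_0$. Indeed, $r$ depends only on the base point and $dr\neq0$, while $\partial r$ is a nonzero $\C$-linear form on the fiber. Complete $x$ to local real coordinates $(x,y)$ near $t_0$. Then $H=\{x=0\}$, so $G(x,y)=G(x,y)-G(0,y)\leq C|x|$. This proves \eqref{e:Lip}.

Now divide \eqref{e:Lip} by $|r|$ and use $C|\partial r|/|r|\leq|\partial r|^2/(2r^2)+C^2/2$. We get \eqref{e:second} with $C_0:=C+C^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $v$ and $K$ from Proposition \ref{P:duality} with $B:=C_0+2$, and put $\varphi:=v-\log(-r)$. Adding \eqref{e:first} and \eqref{e:second}, we find on the unit vectors over $U\setminus K$
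\begin{equation}\label{e:sum}
\Lc\varphi=\Lc v+\frac{\Lc r}{|r|}+\frac{|\partial r|^2}{r^2}\geq2+\frac{|\partial r|^2}{2r^2}.
\end{equation}
So $\varphi$ is a smooth exhaustion of $U$, strictly psh outside $K$. By Theorem \ref{T:Grauert}, $U$ is a modification of a Stein space.

Choose $0<\eta\leq1/4$ with $2\eta\max_S|\partial v|^2\leq1$. Since $\partial\varphi=\partial v+\partial r/|r|$, we have on the same vectors
$$
\eta|\partial\varphi|^2\leq2\eta|\partial v|^2+2\eta\frac{|\partial r|^2}{r^2}
\leq1+\frac{|\partial r|^2}{2r^2}\leq\Lc\varphi-1 .
$$
Finally $\hat\rho=-e^{-\eta\varphi}$, and therefore
$$
\Lc\hat\rho=\eta|\hat\rho|\big(\Lc\varphi-\eta|\partial\varphi|^2\big)\geq\eta|\hat\rho| .
$$
This says that $i\ddbar\hat\rho\geq\eta|\hat\rho|\,\omega$ on $U\setminus K$.
\end{proof}

\begin{remark}
(i) The last two displays also give $\eta\, i\partial\varphi\wedge\overline\partial\varphi\leq i\ddbar\varphi$ on $U\setminus K$. This is the Donnelly--Fefferman condition, for the sake of which the exhaustion is built in \cite{S}.

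(ii) Proposition \ref{P:psc} also covers the situation of \cite[Theorem 1.4]{S} for smooth weights. Let $U$ be pseudoconvex, and let $u$ be bounded and smooth on $U\setminus K$ with $i\ddbar u\geq\omega$. We may assume $u\geq0$. Then $v:=(C_0+1)e^u$ is bounded and satisfies $\Lc v\geq C_0+1+|\partial v|^2/v$ on unit vectors. Use \eqref{e:second} together with $\delta\geq0$. For $\varphi:=v-\log(-r)$ we get $\Lc\varphi-\eta|\partial\varphi|^2\geq1$ over $U\setminus K$, as soon as $0<\eta\leq1/4$ and $2\eta\sup v\leq1$. After cutting off $v$ near $K$, we conclude as above.
\end{remark}

\begin{example}\label{E:space}
The Stein space in Theorem \ref{T:main} can be singular. Let $M$ be the minimal resolution of $\C^2/\{\pm1\}$, that is, the total space of $\mathcal O_{\mathbb P^1}(-2)$. The function $r:=\|z\|^4-1$ lifts to a smooth function on $M$, strictly psh off the zero section. So $U:=\{r<0\}$ is pseudoconvex, and a positive current $T$ on $\partial U$ with $T\wedge\ddbar r=0$ must vanish. Hence there is no Levi current. A proper modification from $U$ onto a Stein manifold would be the Remmert reduction of $U$. But that reduction is the quotient of the unit ball by $\{\pm1\}$, which is singular at the origin.
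\end{example}

\end{document}
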